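\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\PRP}{\mathsf{P}^{\RP}}
\newcommand{\PNP}{\mathsf{P}^{\NP}}
\newcommand{\PNPcc}{\mathsf{P}^{\NP cc}}
\newcommand{\Rcc}{\mathsf{R}}
\newcommand{\rect}{\mathsf{rect}}
\newcommand{\Loc}{\mathsf{Loc}}

\title{Randomized Communication Without Large Monochromatic Rectangles from One Polynomial Identity}
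\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Wu (arXiv:2609.20763) that a total Boolean function can have an efficient randomized protocol and only exponentially small monochromatic rectangles. Our function is defined by one polynomial identity, the error-locator equation of Reed--Solomon decoding, so no circuit has to be built or compiled into a PCP. The protocol costs $O(\log n)$ bits and every monochromatic rectangle has density $2^{-\Omega(\sqrt{n/\log n})}$, which improves both of the original bounds.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In Yao's model of communication~\cite{Yao79}, Alice knows $x\in\bits^n$, Bob knows $y\in\bits^n$, and they exchange messages to determine a bit $F(x,y)$. Let $\Rcc(F)$ be the number of bits they need if they share random coins and may err with probability $1/3$ on each input. Let $\rect(F)$ be the largest density of a product set $A\times B$ on which $F$ is constant.

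A deterministic protocol of cost $c$ forces $\rect(F)\ge2^{-c}$. Chattopadhyay, Lovett, and Vinyals~\cite{CLV19} asked whether randomized protocols likewise force $\rect(F)\ge2^{-O(\Rcc(F))}$; see also the survey of Hatami and Hatami~\cite{HH24}. A related question of G\"o\"os, Pitassi, and Watson~\cite{GPW18} is whether the communication classes of total functions satisfy $\BPP\subseteq\PNP$. The link is that efficient $\PNP$ protocols do force large monochromatic rectangles~\cite{IW10}. For partial functions, Papakonstantinou, Scheder, and Song~\cite{PSS14} had refuted the containment using Gap-Hamming.

Wang and Wu~\cite[Theorem~1.1]{WW26} recently answered both questions in the negative. They constructed total functions with
\begin{equation}\label{eq:ww}
 \Rcc(F_n)=O(\log n\log\log n)
 \qquad\text{and}\qquad
 \rect(F_n)\le2^{-n^{\Omega(1)}}.
\end{equation}
Theirs is the only earlier proof that we know. It follows Gavinsky~\cite{Gav26} in making a promise problem total by a general method: write a Boolean circuit for the promise, compile it into a fully linear PCP of Boneh et al.~\cite{BBCGI19}, and store candidate proofs in a table. Le Gall's refinement of Gavinsky's quantum separation~\cite{LeG26} compresses the table and keeps the compiler.

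We keep the table and dispense with the circuit and the compiler. We also shorten the rectangle argument.

\subsection{Our results}

\begin{theorem}\label{thm:main}
For every sufficiently large $n$, an explicit total function $F_n:\bits^n\times\bits^n\to\bits$ has
\[
 \Rcc(F_n)\le4\log n+1
 \qquad\text{and}\qquad
 \rect(F_n)\le2^{-\Omega(\sqrt{n/\log n})}.
\]
\end{theorem}

This implies \eqref{eq:ww}. It also removes the factor $\log\log n$, and it raises the exponent in the rectangle bound, which is of order $n^{1/3}/\log^{5/3}n$ in~\cite{WW26}. The proof uses elementary facts about polynomials and, as the original does, the bounded differences inequality.

The class separations of Wang and Wu follow in the same way as in their paper, from the product method (Fact~\ref{fact:product}) and the inclusion $\PRP\subseteq\BPP\cap\PNP$~\cite{HH24}.

\begin{corollary}\label{cor:classes}
The functions of Theorem~\ref{thm:main} have $\PNPcc(F_n)=\Omega(\sqrt{n/\log n})$. Hence, for total functions, $\BPP\not\subseteq\PNP$ and $\PRP\subsetneq\BPP$.
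\end{corollary}

\subsection{Proof overview}

Let $q$ be a power of two and $d=q/4$. The players hold additive shares of polynomials over $\F_q$: one polynomial $z$ of degree less than $q$, and for each $h\in\F_q$ a pair $a_h,b_h$ of degree less than $d$. The output is $1$ exactly when
\begin{equation}\label{eq:overview}
 \big(z(T)-h\big)\big(T^d+a_h(T)\big)=(T^q-T)\,b_h(T)
 \qquad\text{for some }h\in\F_q.
\end{equation}
The pairs $(a_h,b_h)$ form a cheat sheet with addresses $h$. This device is due to Aaronson, Ben-David, and Kothari~\cite{ABK16}, and its communication version to Anshu et al.~\cite{ABB16}. The idea of addressing the sheet by a Hamming-distance promise in order to exclude large rectangles is from~\cite{WW26}.

\paragraph{One sample supplies the address.}
The right side of \eqref{eq:overview} vanishes on $\F_q$, while $T^d+a_h$ has at most $q/4$ roots. So if the identity holds at $h$, then $z(t)=h$ for at least three quarters of all $t\in\F_q$, and one random value of $z$ is likely to be the whole address. In~\cite{WW26}, each address bit comes from its own Gap-Hamming instance, whose error must then be reduced.

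\paragraph{An error locator supplies the certificate.}
The factor $T^d+a_h$ is an error-locator polynomial, as in the decoder of Welch and Berlekamp~\cite{WB86}. Supplying a quotient such as $b_h$ to prove that a polynomial vanishes on a set is standard in algebraic proof systems; see, for example,~\cite{BS08}. The players check the identity at one random point. In the language of~\cite{BBCGI19}, this is already a fully linear PCP for our promise. Its analysis, Lemma~\ref{lem:certificate}, takes the place of the counting circuit, its arithmetization, and the gate-by-gate inductions in~\cite[Sections~3.1--3.3 and Appendix~A]{WW26}.

\paragraph{Each address is blocked by one player.}
Wang and Wu observe that if each player can place more than half of all possible shares in a cell, then together they can place any certificate there. We combine their observation with concentration of measure at \emph{every} address. In a $0$-rectangle, each cell must then be blocked by one of the players, who almost always has at most half of the shares available there. Some player blocks $q/2$ cells, and so that player's side of the rectangle is exponentially small. Arguing in this order avoids the pruning of inputs and the double counting by which~\cite{WW26} finds one good address.

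\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Notation.}
Logarithms are binary. We write $\mu(S)$ for the density of a set $S$ in its finite ambient space. A \emph{$b$-rectangle} of $F$ is a product set $A\times B$ on which $F$ equals $b$. Its density is $\mu(A)\mu(B)$.

\paragraph{Polynomials.}
Let $\cP_j$ be the space of polynomials in $\F_q[T]$ of degree less than $j$, including $0$. A nonzero polynomial of degree $j$ has at most $j$ roots in any extension of $\F_q$. Since $T^q-T=\prod_{t\in\F_q}(T-t)$, a polynomial vanishes on $\F_q$ exactly when $T^q-T$ divides it. In particular, $w\mapsto(w(t))_{t\in\F_q}$ is a bijection from $\cP_q$ to $\F_q^q$, so the $q$ values of a uniform $w\in\cP_q$ are independent. The \emph{Hamming weight} of $w\in\cP_q$ is
\[
 |w|=\#\{t\in\F_q:w(t)\ne0\}.
\]

\paragraph{Concentration.}
We need one standard tail bound.

\begin{fact}[Bounded differences~\cite{McD89}]\label{fact:bd}
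Let $Z$ have $q$ independent coordinates, each in a finite set. Let $f$ be a real function whose value moves by at most $1$ when one coordinate is altered. For $s\ge0$, each of the events $f(Z)\ge\E f+s$ and $f(Z)\le\E f-s$ has probability at most $e^{-2s^2/q}$.
\end{fact}

\paragraph{The product method.}
This paragraph is used only for Corollary~\ref{cor:classes}. A $\PNP$ protocol adaptively asks whether the input lies in a union of rectangles, paying $c\ge1$ for a union of at most $2^c$ of them. The least worst-case total payment needed to compute $F$ is $\PNPcc(F)$. The classes $\BPP$ and $\PNP$ contain the families for which $\Rcc$ and $\PNPcc$, respectively, are polylogarithmic in $n$. The class $\PRP$ is defined like $\PNP$, with each query priced at its one-sided-error randomized complexity.

\begin{fact}[Impagliazzo--Williams~\cite{IW10}]\label{fact:product}
Every total function $F$ has $\PNPcc(F)=\Omega\big(\log(1/\rect(F))\big)$.
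\end{fact}

\section{Totalization via error locators}
\label{sec:construction}

From now on, $k\ge2$ is an integer, $q=2^k$, and $d=q/4$.

\subsection{A certificate for small Hamming weight}

\begin{definition}[Certificate]
Let $C=\cP_d\times\cP_d$. A pair $(a,b)\in C$ \emph{certifies} $w\in\cP_q$ if
\begin{equation}\label{eq:key}
 w(T)\,\big(T^d+a(T)\big)=(T^q-T)\,b(T)
 \qquad\text{in }\F_q[T].
\end{equation}
\end{definition}

\begin{lemma}\label{lem:certificate}
A polynomial $w\in\cP_q$ has a certificate if and only if $|w|\le d$.
\end{lemma}

\begin{proof}
If \eqref{eq:key} holds, then every $t\in\F_q$ with $w(t)\ne0$ is a root of $T^d+a$, which has degree $d$. Thus $|w|\le d$.

Conversely, if $|w|\le d$, choose a set $S\subseteq\F_q$ of size $d$ containing every $t$ with $w(t)\ne0$. Define $a\in\cP_d$ by $T^d+a=\prod_{t\in S}(T-t)$. The left side of \eqref{eq:key} then vanishes on $\F_q$ and has degree less than $q+d$. It therefore equals $(T^q-T)\,b$ for some $b\in\cP_d$.
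\end{proof}

\subsection{The total function}

\begin{definition}[Error locators with cheat sheets]\label{def:function}
Alice holds $x\in\cP_q$ and a table $u=(u_h)_{h\in\F_q}$ with entries in $C$. Bob holds $y$ and $v$ of the same form. Set
\[
 \Loc(x,u;y,v)=
 \begin{cases}
 1,&\text{if $u_h-v_h$ certifies $x-y-h$ for some $h\in\F_q$},\\
 0,&\text{otherwise}.
 \end{cases}
\]
\end{definition}

A player's input is an arbitrary list of $q+2dq$ coefficients of $k$ bits each. So $\Loc$ is a total function on $\bits^{n_k}\times\bits^{n_k}$, where
\begin{equation}\label{eq:length}
 n_k=k\,(q+q^2/2),\qquad q^2\le n_k\le kq^2.
\end{equation}

\section{A Logarithmic Randomized Protocol}
\label{sec:protocol}

The players sample an address and then test \eqref{eq:key} at a random point of the extension field $\F_{q^2}$.

\begin{theorem}\label{thm:protocol}
$\Rcc(\Loc)\le8k+1$.
\end{theorem}

\begin{proof}
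\textbf{Protocol.}
The public coins give independent uniform elements $t\in\F_q$ and $r\in\F_{q^2}$.
\begin{enumerate}[label=\Roman*).]
\item Alice sends $x(t)$.
\item Bob sends $h=x(t)-y(t)$, along with the values at $r$ of $y$ and of the two polynomials in $v_h$.
\item Let $w=x-y-h$ and $(a,b)=u_h-v_h$. Alice now knows $w(r)$, $a(r)$, and $b(r)$. She announces $1$ if the two sides of \eqref{eq:key} agree at $r$, and $0$ otherwise.
\end{enumerate}

\textbf{Correctness.}
Suppose $\Loc=1$, with a valid certificate at address $h^*$. Lemma~\ref{lem:certificate} gives $|x-y-h^*|\le q/4$, so $h=h^*$ with probability at least $3/4$. In that event Alice announces $1$ for every $r$.

Suppose $\Loc=0$, and fix $t$, which determines $h$. The two sides of \eqref{eq:key} are distinct polynomials of degree less than $q+d$. They agree at $r$ with probability at most $(q+d)/q^2=5/(4q)<1/3$.

\textbf{Cost.}
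The three steps use $k$, $k+3\cdot2k$, and $1$ bits.
\end{proof}

\section{Rectangle Bounds}
\label{sec:rectangles}

\begin{theorem}\label{thm:rectangles}
$\rect(\Loc)\le q\,e^{-q/32}$.
\end{theorem}

For $n=n_k$, \eqref{eq:length} gives $2k\le\log n$ and $q\ge\sqrt{n/\log n}$, so Theorems~\ref{thm:protocol} and~\ref{thm:rectangles} prove Theorem~\ref{thm:main}. For other $n$, take the largest $n_k\le n$, which is at least $n/6$, and ignore the extra bits. This does not increase $\rect$, because deleting those bits maps a monochromatic rectangle to one of no smaller density.

We first record that two large sets cannot be far apart. This is a standard consequence of Fact~\ref{fact:bd}; a binary version plays the same role in~\cite[Lemma~5.2]{WW26}.

\begin{lemma}\label{lem:distance}
If $X,Y\subseteq\cP_q$ satisfy $|x-y|>d$ for all $x\in X$ and $y\in Y$, then $\min\{\mu(X),\mu(Y)\}\le e^{-q/32}$.
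\end{lemma}

\begin{proof}
We may assume $X\ne\emptyset$. The function $f(z)=\min_{x\in X}|x-z|$ is $0$ on $X$, exceeds $d$ on $Y$, and moves by at most $1$ when one of the $q$ values of $z$ is altered. Let $\E f$ be its mean over $\cP_q$. If $\E f\ge d/2$, then $f\le\E f-d/2$ on $X$. Otherwise $f\ge\E f+d/2$ on $Y$. By Fact~\ref{fact:bd}, the set in question has density at most $e^{-2(d/2)^2/q}=e^{-q/32}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rectangles}}

\subsubsection*{$0$-rectangles.}
Let $A\times B$ be a $0$-rectangle. For $h\in\F_q$ and $x,y\in\cP_q$, the shares available at address $h$ are
\[
 A_h(x)=\{u_h:(x,u)\in A\},\qquad B_h(y)=\{v_h:(y,v)\in B\}.
\]
Put
\[
 X_h=\{x:|A_h(x)|>|C|/2\},\qquad Y_h=\{y:|B_h(y)|>|C|/2\}.
\]

\medskip
\textbf{Step 1.} \emph{For every $h$, one of $X_h$ and $Y_h$ has density at most $e^{-q/32}$.}
Suppose some $x\in X_h$ and $y\in Y_h$ had $|x-y-h|\le d$. By Lemma~\ref{lem:certificate}, some $c\in C$ certifies $x-y-h$. The sets $A_h(x)$ and $c+B_h(y)$ each fill more than half of $C$, so they meet. Hence there are $(x,u)\in A$ and $(y,v)\in B$ with $u_h-v_h=c$. This is a $1$-input in $A\times B$, a contradiction. Lemma~\ref{lem:distance} therefore applies to $X_h$ and the translate $Y_h+h$, which has the same density as $Y_h$.

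\medskip
\textbf{Step 2.} \emph{One of $A$ and $B$ has density at most $q\,e^{-q/32}$.}
The small set in Step~1 belongs to the same player for at least half of the addresses. Say that $\mu(X_h)\le e^{-q/32}$ for all $h$ in a set $H$ of size $q/2$; Bob's case is identical. Choose $(x,u)$ uniformly among all of Alice's inputs. The probability that $x\in\bigcup_{h\in H}X_h$ is at most $(q/2)\,e^{-q/32}$. For any other fixed $x$, membership $(x,u)\in A$ requires $u_h\in A_h(x)$ for all $h\in H$. These are $q/2$ independent events, each of probability at most $1/2$. Thus
\[
 \mu(A\times B)\le\mu(A)\le\frac q2\,e^{-q/32}+2^{-q/2}\le q\,e^{-q/32}.
\]

\subsubsection*{$1$-rectangles.}
As in~\cite{WW26}, it is enough to show that $1$-inputs are rare. Fix $x$, $y$, and $h$. For uniform tables, the pair $(a,b)=u_h-v_h$ is uniform in $C$. Given $w=x-y-h$ and $a$, at most one of the $q^d$ choices of $b$ satisfies \eqref{eq:key}. By a union bound over $h$, the set of $1$-inputs, and so every $1$-rectangle, has density at most $q\cdot q^{-q/4}\le q\,e^{-q/32}$. \qed

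\end{document}
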